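\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\tA}{\mathcal A}
\newcommand{\tB}{\mathcal B}
\newcommand{\tC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Degree of the bicanonical map]{Irregular surfaces with bicanonical map of degree greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all minimal irregular surfaces of general type whose bicanonical map has degree at least $3$. Either $p_g=q=1$, $K^2=2$ and the degree is $8$, or the surface is of one of eight explicit types and the map is a bidouble cover.

As a consequence, the surfaces with $p_g=q=1$ and bicanonical degree at least $3$ fill exactly five connected components of the moduli space.
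\end{abstract}

\maketitle

Let $S$ be a minimal irregular complex surface of general type, and let $d$ be the degree of its bicanonical map. A fibration of genus $2$ forces $d\geq2$; this is called the \emph{standard case}. For $K_S^2\geq10$ it is the only obstruction to birationality \cite{R}. The possible values of $d$ were studied by Xiao \cite{X2}, and the non standard case in \cite{CCM,CM1,CM2,B1}, among other papers.

Surfaces with $p_g=q=1$, for which $2\leq K_S^2\leq9$, have been treated one value of $K_S^2$ at a time. If $K_S^2=9$ then $d=1$ \cite{CM2,X1}. For $K_S^2=8$, Borrelli \cite{B2}, using work of Polizzi \cite{Po1}, showed that a nonbirational bicanonical map is a double cover of a rational surface. The bound $d\leq2$ was extended to $K_S^2=7$ by Zhang \cite{Z} and to $K_S^2=6$ by Hu and Zhang \cite{HZ}. For $K_S^2=3$ and Albanese fibers of genus $3$, Polizzi \cite{Po2} proved that $d\neq3$, and that $d=1$ in general.

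The bound fails for every $K_S^2\leq5$. One has $d=8$ if $K_S^2=2$, and Catanese \cite{C2} constructed surfaces with $K_S^2=3,4,5$ and $d=4$ (see \cite[Theorem 1, Remark 2]{Ri}). The problem is therefore to list all the exceptions. We solve it with no assumption on the invariants or on the fibrations of $S$.

\begin{theorem}\label{main}
Let $S$ be a minimal irregular surface of general type. Then $d\geq3$ if and only if either $p_g=q=1$ and $K_S^2=2$, in which case $d=8$, or $S$ is of one of the following eight types, defined in \S\ref{types}.
\[
\begin{array}{c|ccc|l}
\text{type}&p_g&q&K_S^2&\text{canonical model}\\ \hline
\tA_3&1&1&3&\text{bidouble cover of the $4$-nodal cubic}\\
\tA_4&1&1&4&\text{bidouble cover of a $2$-nodal del Pezzo quartic}\\
\tA_5&1&1&5&\text{bidouble cover of the smooth del Pezzo quintic}\\
\tB_1&1&1&4&\text{double cover of a bielliptic surface}\\
\tB_2&2&2&4&\text{double cover of a product of elliptic curves}\\
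\tC_1&2&1&4&\text{double cover of $C\times\pp^1$, $g(C)=1$}\\
\tC_2&2&2&8&\text{double cover of $C\times\pp^1$, $g(C)=2$}\\
\tC_4&4&4&8&\text{product of two curves of genus $2$}
\end{array}
\]
All eight types occur. For each of them $d=4$, and the bicanonical map of the canonical model is a Galois cover of a rational surface with group $\mathbb Z_2\times\mathbb Z_2$.
\end{theorem}

As an application we show that, for $p_g=q=1$, the condition $d\geq3$ is invariant under deformation and singles out five connected components of the moduli space (Theorem \ref{main2}).

The point of the theorem is that the list is complete; we do not claim the surfaces themselves as new. For those with $p_g=q=1$ compare \cite{C2,CP,Pi,L}. For $p_g\geq2$ the statement overlaps with \cite{X2} and the papers on the non standard case, on which our proof does not rely.

The use of opposite paracanonical curves goes back to \cite{CC1,CCM,CM1}, and a splitting of $\Pic^0$ like the one in Lemma \ref{para} appears in \cite{BLNP}. Lemma \ref{factor} is in the spirit of \cite{PP}. That twice a canonical curve gives a very special hyperplane section of the bicanonical image was exploited in \cite{Z}.

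Section \ref{sec1} contains the tools and the constructions. In Section \ref{sec2} we reduce to $d=4$, produce an irrational pencil of genus $2$, and classify. The two theorems are proved in Section \ref{sec3}.

\subsection*{Notation}
We put $K=K_S$, $n=K^2$ and $\chi=\chi(\calO_S)$. The canonical model of $S$ is $X$, the Albanese map is $a:X\to A$, and $\hat A=\Pic^0(S)$. For a $0$-cycle $z$, the point $a(z)\in A$ is the sum of the images of its points. We write $\phi:X\to Y$ for the finite morphism onto the normalization of the bicanonical image, and $H$ for the hyperplane class. Thus
\[
H^0(X,2K)=\phi^*H^0(Y,H),\qquad h^0(H)=n+\chi,\qquad dH^2=4n.
\]
Divisors on normal surfaces are Weil divisors. Linear equivalence is denoted by $\equiv$ and numerical equivalence by $\sim$. A normal surface is called (ir)regular if its resolution is. A \emph{del Pezzo surface} is anticanonically embedded and may have rational double points. A \emph{bidouble cover} is a Galois cover with group $\mathbb Z_2\times\mathbb Z_2$.

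\section{Tools and examples}\label{sec1}

\begin{proposition}\label{known}
Let $S$ be a minimal irregular surface of general type.
\begin{enumerate}
\item $|2K|$ has no base points \cite{F,R,CC1}.
\item $n\geq2p_g$ \cite{D}. If $S$ has a genus $2$ fibration over a curve of genus $b$, then $n\geq8(b-1)$ \cite{Be}.
\item If $p_g=q=1$ and $n=3$, the Albanese fibers have genus $2$ or $3$. In the second case $X$ is a divisor in the symmetric product $A^{(3)}$, algebraically equivalent to $4D_o-F$. Here $D_o=o+A^{(2)}$ and $F$ is a fiber of the sum map \cite{CC1,CC2}.
\end{enumerate}
\end{proposition}

We also use \cite[Theorem 8]{Na}: a nondegenerate surface of degree $n\geq3$ in $\pp^n$ is a projection of a surface of degree $n$ in $\pp^{n+1}$, a cone over an elliptic curve, or a del Pezzo surface.

\begin{lemma}\label{factor}
Let $X\stackrel{\rho}{\to}T\to Y$ be a factorization of $\phi$ through a normal irregular surface $T$, with $\deg\rho\geq2$. Then $X$ has a genus $2$ fibration over a curve of positive genus, and $\rho$ is the quotient by its hyperelliptic involution. In particular, $Y$ is regular if $d\geq3$.
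\end{lemma}

\begin{proof}
Let $\beta:T\dashrightarrow A'$ be a nonconstant map to an abelian variety. Since $X$ has rational singularities, $\beta\rho$ is a morphism. So is $\beta$, because $\rho$ is finite and $T$ is normal. The trace gives $\rho_*\calO_X=\calO_T\oplus\mathcal E$, whence
\[
(\beta\rho)_*\calO_X(2K)=\beta_*\calO_T(H)\oplus\mathcal V,\qquad \mathcal V=\beta_*\mathcal E(H).
\]
All bicanonical sections come from $Y$, so $H^0(\mathcal V)=0$. By Kawamata--Viehweg vanishing, relative and absolute, $H^i(\mathcal V\otimes\eta)=0$ for $i>0$ and $\eta\in\Pic^0(A')$. Hence also $h^0(\mathcal V\otimes\eta)=\chi(\mathcal V)=0$, and $\mathcal V=0$ by Fourier--Mukai duality \cite{Mu}.

Therefore $\beta$ is not generically finite, and the bicanonical map of a general fiber of $\beta\rho$ factors through $\rho$. This fiber is a disjoint union of smooth curves of the same genus $g\geq2$. Its bicanonical map separates the components and embeds each of them, unless $g=2$, when it is the hyperelliptic quotient on each. The Stein factorization of $\beta\rho$ is the required fibration.
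\end{proof}

The following situation will occur twice. Let $Y$ be a normal embedded surface, and $f:Y\to\pp^1$ a morphism whose general fiber $\Phi$ is a smooth conic. Let $C$ be the curve of genus $b$ given by $y^2=p(s)=\prod_{i=1}^{2b+2}(s-s_i)$. We call the fibers $\Phi_i=f^*s_i$ \emph{special}. We order them so that $\Phi_1,\dots,\Phi_k$ are reduced, while the other $\delta=2b+2-k$ are double lines $2\ell_i$. Let $\psi:T\to Y$ be the normalization of $Y\times_{\pp^1}C$, and put
\[
\Delta=(b+1)\Phi-\sum_{i>k}\ell_i\sim\tfrac k2\Phi.
\]

\begin{lemma}\label{conic}
The branch divisor of $\psi$ is $\Phi_1+\dots+\Phi_k$. Moreover,
\[
\psi_*\calO_T=\calO_Y\oplus\calO_Y(-\Delta),\qquad \chi(H-\Delta)=\chi(H)-3(b+1)+\delta.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from $\dv p=\Phi_1+\dots+\Phi_k-2\Delta$, where $\Phi$ is the fiber at infinity. Since $\chi(\calO_\Phi(H))=3$, subtracting a fiber lowers $\chi$ by $3$. Adding $\ell_i$ amounts to adding the fiber $2\ell_i$ and then subtracting $\ell_i$. This raises $\chi$ by $3-\chi(\calO_{\ell_i}(1))=1$.
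\end{proof}

\subsection{The eight types}\label{types}
We describe the canonical model $X$. In each case the data are required to be such that $X$ has at most rational double points.

\smallskip
\noindent\emph{Type $\tA_n$, $n=3,4,5$.}
Take $P_1,\dots,P_4\in\pp^2$ in general position, and let $l_{ij}$ be the line $P_iP_j$. Let $Q_1$ be a smooth conic through the four points. For $i=2,3,4$, let $Q_i\supset l_{1i}$ be the singular conics through them. Blow up the $P_i$, with exceptional curves $e_i$, and the singular points of the $Q_i$ with $i\geq n$. The anticanonical model is a del Pezzo surface $Y_n$ of degree $n$. Its $10-2n$ nodes come from the components of the $Q_i$, $i\geq n$.

The pencil of conics gives $f:Y_n\to\pp^1$. We take the fibers corresponding to $Q_1,\dots,Q_4$ as special fibers, so that $b=1$, $k=n-1$, $\delta=5-n$. The cubic $l_{12}+l_{13}+l_{14}$ gives the hyperplane section
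\[
H_0=2e_1+V,\qquad V=l_{12}+\dots+l_{1,n-1}.
\]
Choose $B\in|3H-k\Phi|$ such that $D=B+\Phi_1+\dots+\Phi_k$ is reduced, and a rational function $h$ with $\dv h=D-3H_0$. Then $X$ is the normalization of $Y_n$ in $\cc(Y_n)(\sqrt p,\sqrt h)$.

\smallskip
\noindent\emph{Types $\tB_1$, $\tB_2$.}
Let $p(s)=\prod_1^4(s-s_i)$ and $r(u)=\prod_1^4(u-u_i)$ have simple roots. Put $\epsilon=(s-s_2)(s-s_3)$ for $\tB_1$ and $\epsilon=1$ for $\tB_2$. Let $W$ be the normalization of $\pp^1\times\pp^1$ in $\cc(s,u)(\sqrt p,\sqrt{\epsilon r})$. It is a bielliptic surface $(E_1\times E_2)/\mathbb Z_2$ in the first case, and a product of elliptic curves in the second. Let $2L$ be the pull back to $W$ of the curve $\{s=s_4\}+\{u=u_4\}$. Then $X$ is the double cover of $W$ defined by $L$ and a curve of $|2L|$.

\smallskip
\noindent\emph{Types $\tC_1$, $\tC_2$, $\tC_4$.}
Here $X$ is the double cover of $C\times\pp^1$ defined by $L=\mathfrak e\boxtimes\calO(3)$ and a curve of $|2L|$. For $\tC_1$ we take $g(C)=1$ and $\deg\mathfrak e=1$. For $\tC_2$ and $\tC_4$ we take $g(C)=2$, with $\mathfrak e$ of order $2$ and $\mathfrak e$ trivial respectively.

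\begin{proposition}\label{exist}
Surfaces of all eight types exist. They have $d=4$ and the invariants listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
\emph{Type $\tA_n$.} We first describe $|B|$.
\begin{itemize}
\item For $n=5$, $B$ is the pull back of a line plus $\sum e_i$.
\item For $n=4$, $B$ is a sum of three members of the pencil of lines through $\Sing Q_4$.
\item For $n=3$, $|B|=m+|H+m|$, where $m$ is the line joining $\Sing Q_3$ and $\Sing Q_4$. It is a $(-1)$-curve in the smooth locus of $Y_3$, and $f|_m$ is a double cover branched at $s_3,s_4$. The system $|H+m|$ is free, being the anticanonical system of the del Pezzo quartic obtained by contracting $m$.
\end{itemize}
So $\dim|B|=7-n$, and for general $B$ the curve $D$ is nodal and avoids $\Sing Y_n$. Then $X$ has at most nodes.

Now let $B$ be any admissible curve. Write $\phi=\psi\rho$ for the map $X\to T\to Y_n$. Let $R_\psi$ be the ramification divisor of $\psi$, and $\psi^*H_0=2\Lambda$. On $T$ we have $\dv h=\psi^*B-2(3\Lambda-R_\psi)$, with $\psi^*B$ reduced. So $\rho$ is defined by $L=3\Lambda-R_\psi$. Since $K_T\equiv R_\psi-2\Lambda$, we get $K_X\equiv\rho^*\Lambda$. Hence $2K_X\equiv\phi^*H$ is ample and $K_X^2=n$.

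Both $\Lambda-L$ and $2\Lambda-L$ have negative degree on the fibers of $T\to C$. Decomposing under the involution of $\psi$, we obtain
\begin{align*}
H^0(K_X)&=H^0(T,\Lambda)=H^0(e_1)\oplus H^0(e_1+V-\Delta),\\
H^0(2K_X)&=H^0(T,2\Lambda)=H^0(H)\oplus H^0(H-\Delta).
\end{align*}
The divisor $e_1+V-\Delta$ has degree $0$ and meets $\Phi$ positively, so it has no sections and $p_g=1$. The sheaf $\calO(H-\Delta)$ is a summand of $\phi_*\calO(2K_X)$, so it has no higher cohomology. By Lemma \ref{conic} it has no sections either. Thus $\phi$ is the bicanonical map and $\chi=1$.

\emph{Types $\tB$.} Here $2K_W\equiv0$, and $L$ is ample with $L^2=2$. Hence $h^0(2L)=4$, so $|2L|$ is the pull back of $|\calO(1,1)|$ and has smooth members. The double cover formulas give $K_X^2=4$, $\chi=1$ and $q(X)=q(W)$. The space $H^0(2K_X)$ is spanned by $H^0(2L)$, which maps $X$ onto a quadric with degree $8$, and by $z\theta$. Here $z^2$ is the equation of the branch curve and $\theta$ that of $L$. The section $z\theta$ is anti-invariant under the covering involution, and its square is a quadratic form in $H^0(2L)$. So $d=4$.

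\emph{Types $\tC$.} The system $|2L|$ is free, and the invariants follow from the double cover formulas. We have $H^0(2K_X)=H^0(2K_C+2\mathfrak e)\otimes H^0(\calO(2))$, and the first factor defines a map of degree $2$ on $C$. So $d=4$.
\end{proof}

\section{Bicanonical maps of degree at least three}\label{sec2}

In this section $S$ is irregular and $d\geq3$. By Lemma \ref{factor}, $Y$ is regular, so its divisor class group is countable. Therefore:
\begin{itemize}
\item[$(*)$] In an irreducible family of divisors on $S$ whose images on $X$ are pull backs from $Y$, the linear equivalence class is constant.
\end{itemize}

\subsection{Reduction to $d=4$}
For $0\neq t\in\hat A$ we have $h^0(K+t)\geq\chi>0$. For general $t$, the fixed part of $|K+t|$ is the fiber of a divisor $Z\times\hat A+\mathcal M$ of $S\times\hat A$, where every component of $\mathcal M$ dominates both factors. Let $M_t$ be the fiber of $\mathcal M$. All its components move with $t$.

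\begin{lemma}\label{para}
Let $t$ be very general. Then $M_t\neq0$. If $M$ is a component of $M_t$, then $N=\phi(M)$ lies in a member of $|H|$, and
\[
\phi^*N=M+M',
\]
where $M'$ is a component of $M_{-t}$ and $M-M'$ is an element of infinite order of $\hat A$. In particular $d$ is even, and $M\to N$ has degree $d/2$.
\end{lemma}

\begin{proof}
The product of a section of $K+t$ and a section of $K-t$ comes from $H^0(Y,H)$. So the ratio of two sections of $K+t$ lies in $\cc(Y)$, and on $X$ the movable part of $|K+t|$ consists of pull backs from $Y$. By $(*)$ its class is constant. Hence the class of $M_t$ is $t$ plus a constant, and $M_t\neq0$.

It also follows that $2Z+M_t+M_{-t}$ is a pull back on $X$. As $N$ moves, it lies neither in $\phi(Z)$ nor in the branch locus. Thus $\phi^*N$ is reduced and contained in $M_t+M_{-t}$.

After a generically finite base change $U\to\hat A$, write $M_t=M^1+\dots+M^l$ as a sum of prime divisors. Let $U_i$ be the subvariety of the Hilbert scheme described by $M^i$. Taking the class of the sum gives a dominant map from $\prod U_i$ to a translate of $\hat A$. It is generically finite, since $h^0(M_t)=1$. So $\prod U_i$ has dimension $q$, and $U\dashrightarrow\prod U_i$ is dominant. In other words, the $M^i$ vary independently, and each has nonconstant class.

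In particular the curves $\phi(M^i)$ are distinct. The same holds for $-t$, so $\phi^*N$ has at most one component in each of $M_t$ and $M_{-t}$. By $(*)$ we have $\phi^*N\neq M$. Therefore $\phi^*N=M+M'$, and the class of $M+M'$ is constant.

Let $\mathcal M^\alpha$ be the irreducible components of $\mathcal M$. The class of the fiber $M_t^\alpha$ defines a morphism from $\hat A$, whose image is a translate of an abelian subvariety $\hat A_\alpha$. By the independence and generic finiteness just proved, the sum $\prod\hat A_\alpha\to\hat A$ is an isogeny, and the class of each component of $M_t^\alpha$ varies in a translate of $\hat A_\alpha$. The classes of $M$ and $M'$ vary with constant sum, so these curves belong to the same $\mathcal M^\alpha$. Hence they are algebraically equivalent. The class $M-M'=2M-(M+M')$ is nonconstant, so it has infinite order for very general $t$.

Finally, $K\cdot M=K\cdot M'$ shows that $M$ and $M'$ have the same degree over $N$.
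\end{proof}

\begin{proposition}\label{four}
Either $p_g=q=1$, $n=2$ and $d=8$, or $d=4$ and $n\geq3$. In the latter case, either $\chi=1$ and $Y$ is a del Pezzo surface of degree $n$, or $\chi=2$ and $Y$ is a surface of minimal degree $n$ in $\pp^{n+1}$.
\end{proposition}

\begin{proof}
If $n\leq3$, then $p_g=q=1$ and $n\geq2$ by Proposition \ref{known}. If $n=2$, then $Y=\pp^2$ and $d=8$. Let $n\geq3$. Since $d$ is even and $4n=dH^2\geq d(n+\chi-2)$, either $d=4$ and $\chi\leq2$, or $(n,d)=(3,6)$. For $d=4$ the description of $Y$ follows from \cite{Na}, because $Y$ is regular and $h^0(H)=n+\chi$.

Suppose $(n,d)=(3,6)$, so that $Y$ is a quadric. Since $q=1$, the preceding proof shows that $M_t$ is irreducible. It has degree $3$ over its image. If the Albanese fibers had genus $2$, their hyperelliptic involution would preserve $|K+t|$, hence $M_t$, and this degree would be even.

So $X\subset A^{(3)}$ is as in Proposition \ref{known}(3). The canonical class of $A^{(3)}$ is algebraically equivalent to $F-3D_o$. Hence $K_X\equiv D_o|_X$ for a suitable $o\in A$, which we take as origin. The finite map $\pi:A^{(3)}\to(A/\pm1)^{(3)}=\pp^3$ pulls planes back to members of $|2D_o|$. None of these contains $X$, because $2D_o-X$ is negative on $F$. Thus $\phi=\pi|_X$.

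Now $\pi^*Y-X$ is effective and numerically equivalent to $F$, so it is a fiber $\{x_1+x_2+x_3=c\}$. This fiber maps onto $Y$. Therefore $X$ is the image of one of the surfaces $\{\pm x_1\pm x_2\pm x_3=c\}\subset A^3$. These are abelian surfaces, a contradiction.
\end{proof}

\subsection{The case $d=4$}

\begin{proposition}\label{genus2}
If $d=4$, then $X$ has a genus $2$ fibration over a curve of positive genus.
\end{proposition}

\begin{proof}
Take $M$, $M'$, $N$ as in Lemma \ref{para}. Let $\iota$ be the involution of the double cover $\tilde M\to\tilde N$ of normalizations. It has a fixed point: as recalled below $g(\tilde N)\leq1$, while $g(\tilde M)\geq2$ because $M$ moves.

\smallskip
\noindent\textbf{Claim.} \emph{Some element of infinite order of $\hat A$ has $\iota$-invariant pull back to $\tilde M$.}
\smallskip

Assume the claim. The closure of the group generated by this element contains a nonzero abelian subvariety $\hat A'$, all of whose elements have invariant pull back. Let $a':X\to A'$ be the induced map to the dual of $\hat A'$. On $\tilde M$ the maps $a'$ and $a'\iota$ differ by a translation, so they coincide. There are only countably many abelian subvarieties, so one of them serves for infinitely many curves $M$. Hence $(\phi,a')$ is not birational onto its image, and Lemma \ref{factor} applies to the normalization of that image.

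We now prove the claim. The curve $N$ is a component of a hyperplane section of a surface as in Proposition \ref{four}. So either it is a rational curve, smooth outside $\Sing Y$, or it is a whole hyperplane section of arithmetic genus $1$ which avoids $\Sing Y$. In the second case $K\cdot M=n$, so $M\in|K_X+t|$ on $X$. Note also that if $N$ is smooth, then $M\to N$ is a flat double cover, and $\omega_M$ is a pull back from $N$.

\smallskip
\emph{Case 1: $N$ is smooth of genus $1$.} On $X$, both $\omega_M=(2K+t)|_M$ and $2K|_M$ are pull backs from $N$. Hence so is $t|_M$, which proves the claim.

\smallskip
In the remaining cases $\tilde N=\pp^1$. Then $c=a(x)+a(\iota x)$ does not depend on $x\in\tilde M$. Define $\lambda:\hat A\to A$ by $\lambda(\eta)=a(K\cdot\eta)$, the product being taken in the Chow ring. This is an isogeny: $2\lambda$ is the polarization induced on $\hat A$ by the Jacobian of a smooth bicanonical curve. Cutting $N$ with a hyperplane, we find
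\begin{equation}\label{eqc}
(H\cdot N)\,c=a(2K\cdot M)=2\lambda(M-M_*)+\mathrm{const},
\end{equation}
where $M_*$ is a fixed member of the family. So $c$ is not constant.

If $y\in N$, then $c$ lies in the finite set $a(\phi^{-1}y)+a(\phi^{-1}y)$. Thus the curves $N$ have no common point. We may therefore assume that $N$ avoids $\Sing Y\cup\phi(\Sing X)$, and then $\phi^*N=M+M'$ holds on $S$.

\smallskip
\emph{Case 2: $N$ is smooth and rational.} The restriction to $M$ of
\[
M-M'=2(K+M)-2K-(M+M')
\]
is a pull back from $N$, because this holds for each of the three terms. The claim follows from Lemma \ref{para}.

\smallskip
\emph{Case 3: $N\in|H|$ has a node or a cusp $y$.} We show that this is impossible. Here $M=M_t\in|K+t|$ and $M'=M_{-t}$. We regard $c$ as a function of $t$, and \eqref{eqc} becomes
\begin{equation}\label{eqn}
n\,c(t)=2\lambda(t)+\mathrm{const}.
\end{equation}
In particular $c(t)\neq c(-t)$.

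Let $\mathfrak c$ be the conductor of $M$, so that $K_{\tilde M}\equiv(2K+t)|_{\tilde M}-\mathfrak c$. The involution $\iota$ preserves $K_{\tilde M}$ and $2K|_{\tilde M}$, and acts as $-1$ on $\Pic^0(\tilde M)$. Hence $2t|_{\tilde M}\equiv\mathfrak c-\iota\mathfrak c$, and
\begin{equation}\label{eqcond}
2\lambda(t)=a(\mathfrak c-\iota\mathfrak c).
\end{equation}
Over the open set of $N$ where $M\to N$ is flat, $\iota$ acts on $M$ and preserves $\mathfrak c$. So only the points over $y$ contribute to \eqref{eqcond}, and $M\to N$ is not flat over $y$. Since $\phi$ is flat there, $M$ and $M'$ meet over $y$.

Let $y_1,y_2\in\tilde N$ lie over $y$; they coincide if $y$ is a cusp. The fibers of $\tilde M$ and $\tilde M'$ over $y_i$ give cycles $z_i$ and $z_i'$ of degree $2$ on $S$, with
\[
z_i+z_i'=\phi^*y,\qquad a(z_i)=c(t),\qquad a(z_i')=c(-t).
\]
We can write $\phi^*y=x_1+x_2+x_3+x_4$, repetitions being allowed, so that
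\[
z_1=x_1+x_2,\quad z_2=x_1+x_3,\quad z_1'=x_3+x_4,\quad z_2'=x_2+x_4.
\]
Indeed, if $z_1=z_2$, take for $x_2=x_3$ a common point of $M$ and $M'$. If $z_1\neq z_2$, take for $x_1$ a common point of $z_1$ and $z_2$; there is one, since otherwise $z_2=z_1'$.

It follows that $a(x_2)=a(x_3)$. Call this point $\kappa$. The points $a(x_1)=c(t)-\kappa$ and $a(x_4)=c(-t)-\kappa$ are distinct, so $\kappa$ is the only multiple point of the cycle $a_*\phi^*y$. This cycle is unchanged when $t$ is replaced by $-t$. Thus $\kappa$ is an even rational map $\hat A\dashrightarrow A$, and so it is constant.

Since $c$ is not constant, $a(x_1)\neq\kappa$, and $x_1$ differs from $x_2,x_3,x_4$. Therefore $\phi$ is \'etale at $x_1$ and $x_1\notin M'$, so the germ $(M,x_1)$ is isomorphic to $(N,y)$. The rest of $M$ over $(N,y)$ is finite and birational over this germ. It is not isomorphic to the germ, since $M\to N$ is not flat. As $y$ is a node or a cusp, it is the normalization.

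Hence the part of $\mathfrak c$ over $y$ has degree $2$ and lies over $x_1$, and its conjugate maps to $x_2+x_3$. Now \eqref{eqcond} gives $2\lambda(t)=2c(t)-4\kappa$. By \eqref{eqn}, $(n-2)c(t)$ is constant, which contradicts $n\geq3$.
\end{proof}

\begin{proposition}\label{class}
If $d=4$, then $S$ is of one of the eight types and $\phi$ is a bidouble cover.
\end{proposition}

\begin{proof}
Let $X\to C$ be the fibration just found, $b\geq1$ the genus of $C$, and $j$ the hyperelliptic involution. Then $\phi$ is the composite of two double covers $\rho:X\to T=X/j$ and $\psi:T\to Y$. The involution of $\psi$ preserves the ruling $T\to C$. Since $Y$ is regular, it acts on $C$ with quotient $\pp^1$.

We obtain $f:Y\to\pp^1$, and $T$ is the normalization of $Y\times_{\pp^1}C$. A general fiber $\Phi$ pulls back to two curves of genus $2$, so $H\cdot\Phi=2$. Thus we are in the situation of Lemma \ref{conic}. The sheaf $\calO(H)\oplus\calO(H-\Delta)$ is a summand of $\phi_*\calO(2K)$, and $\calO(H)$ accounts for all the cohomology of the latter. Hence $\chi(H-\Delta)=0$, that is,
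\[
n+\chi+\delta=3b+3.
\]
By Propositions \ref{known}(2) and \ref{four}, there are three possibilities:
\begin{itemize}
\item[(I)] $b=1$, $\chi=1$, $3\leq n\leq5$, $\delta=5-n$, $k=n-1$;
\item[(II)] $b=1$, $\chi=2$, $n=4$, $\delta=0$;
\item[(III)] $b=2$, $\chi=1$, $n=8$, $\delta=0$.
\end{itemize}

Choose a nonzero $\omega\in H^0(K_X)$ and a nonzero rational $2$-form $\xi$ on $Y$. Let $H_0$ be the hyperplane section with $\phi^*H_0=2\dv\omega$. Since $T$ is ruled, $j^*\omega=-\omega$. So $h=(\phi^*\xi/\omega)^2$ lies in $\cc(T)$, and $\cc(X)=\cc(T)(\sqrt h)$. Let $B_T$ be the reduced branch divisor of $\rho$. The ramification formula gives
\begin{equation}\label{eqh}
\dv h=B_T+\psi^*(2\dv\xi+\Phi_1+\dots+\Phi_k-H_0).
\end{equation}
Thus $B_T\equiv\psi^*(H-2K_Y-k\Phi)$. If $B_T$ is the pull back of a member $B$ of $|H-2K_Y-k\Phi|$, then $h\in\cc(Y)$ and $\phi$ is a bidouble cover.

\smallskip
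\emph{Cases} (II) \emph{and} (III). In (II), $Y$ is a quartic in $\pp^5$ fibered in conics, so it is $\pp^1\times\pp^1$ embedded by $\calO(1,2)$. In (III), $Y$ is a fibered del Pezzo surface of degree $8$, so it is $\pp^1\times\pp^1$ or $\mathbb F_1$. The negative section of $\mathbb F_1$ would pull back to an irreducible curve $e$ with $e^2=-2$ and $B_T\cdot e=-6$. This is impossible, as $B_T$ is reduced.

So in both cases $T=C\times\pp^1$, and the class of $B_T$ is the pull back of $\calO(1,6)$ or of $\calO(0,6)$ respectively. All sections of these bundles come from $Y$. Hence $\phi$ is a bidouble cover, and $S$ is of type $\tC_1$, $\tC_2$ or $\tC_4$.

\smallskip
From now on we are in case (I). Let $\tilde Y$ be the minimal resolution of $Y$. Its negative curves are $(-1)$-curves and $(-2)$-curves, and the latter lie in fibers of $f$.

\smallskip
\emph{Step 1: $B_T$ is a pull back.} The Cartier class $G=H-\Phi$ is effective, with $G^2=n-4$ and $H\cdot G=n-2$. It is nef if $n\geq4$. Indeed, a curve $\Gamma\subset\tilde Y$ with $G\cdot\Gamma<0$ is a $(-1)$-curve with $\Phi\cdot\Gamma\geq2$, and then the index theorem gives $9\geq n(\Phi+\Gamma)^2\geq3n$.

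By Lemma \ref{conic} it suffices to show that $3H-k\Phi-\Delta$ is not effective. Its product with $G$ is $-3$, which settles $n\geq4$. If $n=3$, then $G$ is a line $m$ with $m^2=-1$, and $3H-k\Phi-\Delta\sim3m$. The only effective divisor in this numerical class is $3m$. Linear equivalence with it would mean $\ell_3+\ell_4\equiv\Phi$, which is false.

So $B_T=\psi^*B$ and $\phi$ is a bidouble cover. Since $B_T$ is reduced, so is $D=B+\Phi_1+\dots+\Phi_k$. Choosing $\xi$ with $\dv\xi=-H_0$, we get $\dv h=D-3H_0$ on $Y$.

\smallskip
\emph{Step 2: the curve $H_0$.} On $T$ the divisor $\dv h-B_T$ is even. By \eqref{eqh}, so is $\psi^*H_0$. Hence
\[
H_0=2\Theta+V,\qquad \Theta\geq0,\qquad 0\leq V\leq\Phi_1+\dots+\Phi_k,\qquad\Theta\cdot\Phi=1.
\]
We show that, for a suitable $\omega$, one of the following holds, where $\Gamma$ is a line with $\Gamma\cdot\Phi=1$:
\begin{itemize}
\item[(A)] $H_0=2\Gamma+V$, and $V$ consists of $n-2$ lines in distinct reduced special fibers;
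\item[(B)] $n=4$ and $H_0=2\Gamma+\Phi_i$ for some $i$.
\end{itemize}
This is clear from the degrees if $n=3$, or if $n=4$ and $V\neq0$.

Suppose $n=4$ and $V=0$. Then $\phi^*\Theta\equiv K_X$, so $H^1(-\Theta)\subset H^1(-K_X)=0$. Restricting $\calO(\Theta)$ to a general hyperplane section, an elliptic curve on which it has degree $2$, gives $h^0(\Theta)=2$. The map $\operatorname{Sym}^2H^0(\Theta)\to H^0(\calO_{\ell_4}(1))$ has a kernel, so some member of $|\Theta|$ contains $\ell_4$. The corresponding $2$-form gives (B) with $i=4$.

Suppose $n=5$. As $G$ is nef with $G^2=1$ and $K_Y\cdot G=-3$, it defines a birational morphism $\tilde Y\to\pp^2$, the blow up of four points. Write $K_{\tilde Y}=-3G+E$, with $E$ exceptional. Then $B\in|G+E|=|G|+E$. If some point were infinitely near to another, a $(-1)$-curve would be a multiple component of $E$, hence of $B$. So the four points are distinct. Any $(-2)$-curve is orthogonal to $G$, so there is none, and $Y$ is smooth.

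Now $|\Phi|=|2G-E|$ is the pencil of conics through the four points, and it contains three pairs of lines. For each of these six lines $\ell$, the number $V\cdot\ell=1-2\Theta\cdot\ell$ is odd. So $V$ contains exactly one line of each pair. Since $\deg V\leq3$, we are in (A).

\smallskip
\emph{Step 3: case} (A). We count the components of the fibers of $\tilde Y\to\pp^1$ in excess of one; the total is $8-n$. Each of the $n-2$ fibers containing a line of $V$ contributes at least $1$. Each of the $5-n$ double lines contributes at least $2$. Since $(n-2)+2(5-n)=8-n$, these bounds are equalities and the other fibers are smooth.

So each double line corresponds to a chain with self intersections $-2,-1,-2$. Contract the middle curves. The resulting surface $Y'$ has $K_{Y'}^2=5$ and $-K_{Y'}$ nef. It has no $(-2)$-curves, because $\tilde Y$ has no curves of self intersection $\leq-2$ besides the ends of these chains. Thus $Y'$ is the smooth del Pezzo quintic, and as above $f$ is given by the conics through four points $P_i\in\pp^2$.

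Therefore $Y=Y_n$, and the special fibers are as in \S\ref{types}. The curve $\Gamma$ is a section, so it avoids the contracted curves and is a horizontal $(-1)$-curve of $Y'$. Hence it is one of the $e_i$, say $e_1$. The plane cubic corresponding to $H_0$ is then triple at $P_1$ and contains $P_2,P_3,P_4$. So it is $l_{12}+l_{13}+l_{14}$, and $S$ is of type $\tA_n$.

\smallskip
\emph{Step 4: case} (B). We may assume $i=1$ or $i=4$. The system $|G|$ is a second free pencil of conics, and $2\Gamma$ is a member of it, say $u=u_4$. The two pencils give a finite double cover $Y\to\pp^1\times\pp^1$, branched on a reduced curve of bidegree $(2,2)$. Because of the double fibers $\Phi_4$ and $2\Gamma$, its equation is
\[
w^2=(s-s_4)(u-u_4)\gamma(s,u),
\]
with $\gamma$ of bidegree $(1,1)$. The curve $B\in|3G|$ consists of three reduced fibers $u=u_1,u_2,u_3$. From $\dv h=D-3H_0$ we see that, modulo squares, $h=(s-s_2)(s-s_3)r(u)$ if $i=1$, and $h=p(s)r(u)$ if $i=4$.

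Hence $X$ is the normalization of the surface $W$ of \S\ref{types} in $\cc(W)(w)$. Since $Y$ is normal and $D$ is reduced, $\gamma$ is not divisible by any of the factors of $p$ or $r$. So its pull back to $W$ is a reduced curve of $|2L|$, and $S$ is of type $\tB_1$ or $\tB_2$.
\end{proof}

\section{Conclusion}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\geq3$, apply Propositions \ref{four} and \ref{class}. Conversely, if $p_g=q=1$ and $K_S^2=2$, then $|2K|$ maps $S$ onto $\pp^2$ with degree $8$. The eight types are covered by Proposition \ref{exist}.
\end{proof}

We now return to the surfaces with $p_g=q=1$. The component with $K_S^2=5$ in the next statement was found by Ling \cite{L}. For $K_S^2=4$, compare the irreducible components in \cite{Pi}.

\begin{theorem}\label{main2}
In the moduli space of minimal surfaces of general type with $p_g=q=1$, the locus $d\geq3$ is the union of five connected components. They consist of the surfaces with $K_S^2=2$ and of those of type $\tA_3$, $\tA_4$, $\tA_5$, $\tB_1$. They are irreducible, of dimension $7$, $5$, $4$, $3$, $5$ respectively.
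\end{theorem}

\begin{proof}
For $K_S^2=2$ the moduli space is irreducible of dimension $7$ by \cite{C1}. Each of the other constructions gives a flat family over an open subset of an irreducible variety. By the proof of Proposition \ref{class}, the surface determines the data up to isomorphism and finitely many choices. For $\tA_n$ the data are $Q_1$ and $B$, which give $1+(7-n)$ moduli. For $\tB_1$ they are the $s_i$, the $u_i$ and $\gamma$, which give $4+4+3-6=5$ moduli.

The locus $d\geq3$ is closed. Indeed, $|2K|$ is free, so the cycles $\phi_*[X]$ vary continuously, and $d$ specializes to a multiple of itself. By \cite[Theorem 6.1]{CP}, every connected component of the moduli space with $K_S^2=3$ is irreducible of dimension $5$. So $\tA_3$ is one of them.

We next prove that the locus is open for $n=4,5$. Let $X$ be a small deformation of a canonical model $X_0$ with $d=4$. The Albanese fibration, of genus $2$, and its involution $j$ extend to the family. The ramification divisor $R$ of $X\to T=X/j$ is the zero divisor of $a^*\mathcal L\to\calO(3K)$, where $\mathcal L$ is the rank one eigensheaf of $a_*\calO(3K)$ (see \cite[Section 4]{CP}). Thus the $R$ form a flat family of Cartier divisors, and a splitting of $R$ into disjoint parts on $X_0$ persists on $X$.

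\smallskip
Let $n=4$. On $X_0$ we have $R=R_1+R_2+R_3$, with the $R_i$ disjoint and $2R_i\equiv\phi^*G$. Also $h^0(2R_i)=2$, since the sections of $\phi^*G$, like those of $\phi^*H$, come from $Y$. On $X$ we have $2R_1-2R_2\equiv a^*\eta$ with $\eta\in\Pic^0(A)$. This class is trivial on $R_3$, which has degree $2$ over $A$. So $2\eta=0$, and $\eta=0$ by continuity.

By symmetry and semicontinuity, the $2R_i$ are three fibers of a morphism $X\to\pp^1$, which is therefore invariant under $j$. We obtain a finite double cover $T\to A\times\pp^1$, defined by a line bundle $\mathfrak e\boxtimes\calO(1)$. As $X\to T$ is branched on three fibers, $2K$ is the pull back of $2\mathfrak e\boxtimes\calO(1)$, and $\deg\mathfrak e=1$.

The four sections of this bundle map $X$ onto a quadric with degree $8$. A basis of $H^0(2K)$ is completed by $z\theta$, where $z^2$ is the branch equation of $T\to A\times\pp^1$ and $0\neq\theta\in H^0(\mathfrak e)$. The square of $z\theta$ is a quadratic form in the four sections. So $d\geq4$.

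\smallskip
Let $n=5$. On $X_0$ the curves $R_i=\frac12\phi^*e_i$ are sections of $a$ and connected components of $R$, so they persist. The fibration $f:Y_5\to\pp^1$ with its sections $e_i$ is the universal stable $4$-pointed rational curve, and $T_0$ is its pull back. Stability is an open condition, so $\phi$ deforms to a map $\phi':X\to Y_5$ of degree $4$ with $\phi'^*e_1=2R_1$. The class
\[
2K-\phi'^*H=2(K+R_1)-\phi'^*(H+e_1)
\]
lies in $\hat A$ and is trivial on the section $R_1$. Hence it is trivial. Since $h^0(2K)=6=h^0(H)$, the map $\phi'$ is the bicanonical map.

\smallskip
It remains to separate $\tA_4$ from $\tB_1$. For $\eta\in\hat A$ of order $2$, the number $h^0(K+\eta)$ is the irregularity of the associated \'etale double cover, so it is invariant under deformation. For type $\tB_1$ it equals $2$ when $\eta$ is the pull back of $K_W$. On the other hand, if $h^0(K+\eta)\geq2$, then the bundle $a_*\omega_X$, of rank $2$ and degree $1$, has a nonzero map to a line bundle of degree $0$. The kernel has positive degree, so the canonical curve contains an Albanese fiber. This does not happen for type $\tA_4$, where $H_0=2e_1+l_{12}+l_{13}$ contains no fiber of $f$.
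\end{proof}

Outside these five components, a nonbirational bicanonical map of a surface with $p_g=q=1$ has degree $2$. If the Albanese fibers have genus $2$, its image is birationally ruled over $A$. Otherwise the image is regular by Lemma \ref{factor}, and so it is rational or birational to a $K3$ surface by \cite[Theorem 1]{Ri}. We have not attempted to enumerate the families with $d=2$.

\end{document}
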